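\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Convergence Rate of Belief-Propagation for Weighted $\bb$-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayati, Borgs, Chayes and Zecchina showed that belief propagation (BP) finds a minimum weight $\bb$-matching in pseudo-polynomial time when the linear programming (LP) relaxation has no fractional solution. We determine the speed of this algorithm.
(1) On every such instance of perfect $\bb$-matching, the worst-case time to recover from an initial error $K$ is exactly $K/\gamma$, up to rounding, where $\gamma$ is the stability radius of the optimum.
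(2) For independent weights with densities at most $\phi$, the smoothed number of iterations on $K_{N,N}$ is $\Theta(N^2\phi)$. The previous bounds were $\Omega(N\phi)$ and $O(N^3\phi)$.
(3) With such weights, on every bipartite graph, $t$ iterations of BP give a (possibly non-perfect) $\bb$-matching whose expected error per edge is $O(\phi/t)$. This rate is optimal, and it does not depend on the size, the degrees or the girth of the graph.
(4) Consequently BP on a randomly perturbed double cover solves the LP with error $O(t^{-1/2})$ per edge for all graphs and all bounded weights, with no assumption of integrality or uniqueness.
\end{abstract}

\section{Introduction}\label{sec:intro}

Belief propagation (BP) is the algorithmic form of the cavity method of statistical physics, and a standard heuristic in coding, inference and optimization. It is exact on trees. Weighted matching is one of the few problems for which its min-sum version, the only one considered here, is known to be correct on graphs with many short cycles.

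The main theorem of Bayati, Borgs, Chayes and Zecchina \cite{BBCZ07} concerns minimum weight perfect $\bb$-matchings in an arbitrary graph on $n$ vertices. It states that BP finds the optimum within $\lceil 2nL/\epsilon\rceil$ iterations if the LP relaxation has no fractional solution. Here $L$ is the size of an optimal dual solution and $\epsilon$ is its smallest nonzero slack. This leaves open the true number of iterations, and it says nothing about the output before convergence. We address both questions.

\paragraph{Our Results.}
Let $\gamma$ be the largest amount by which all weights can be changed without destroying the optimality of the LP solution. Theorem~\ref{thm:exact} replaces $2nL/\epsilon$ by $L/\gamma+n$, and proves that $\gamma$ is the exact worst-case speed of BP on \emph{every} instance.

Theorem~\ref{thm:smooth} treats independent random weights with densities at most $\phi$ on a graph $G=(V,E)$. The number of iterations is then at most $n+O(L|E|\phi)$ with constant probability, and this is attained on complete bipartite graphs.

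Theorem~\ref{thm:rate} is our main result. On every bipartite graph with such weights, the $\bb$-matching held by BP after $t$ iterations is within $O(|E|\phi/t)$ of the optimum in expectation. This is optimal for all $t$ and all $\phi\ge100$. Thus a number of iterations independent of the graph gives any prescribed accuracy per edge. Corollary~\ref{cor:lp} deduces a guarantee that needs no hypothesis on the graph or the LP, and no randomness in the input.

\paragraph{Related Works.}
Convergence of BP for the assignment problem was proved by Bayati, Shah and Sharma \cite{BSS08}, who also related BP to the auction algorithm of Bertsekas \cite{Ber88}. For non-perfect matchings, Sanghavi, Malioutov and Willsky \cite{SMW11} proved the upper bound $O(\max|w_{ij}|/\gamma)$; see Even and Halabi \cite{EH13} for extensions to packing problems. The use of $\gamma$ in upper bounds is therefore not new. These papers also show that BP does not converge when the LP has a fractional optimum. Holldack \cite{Hol18} constructed particular instances on which the bound of \cite{BSS08} is tight within a factor of four, and others on which even approximation is slow. Modified versions of BP that solve the LP in the fractional case appear in the journal version \cite{BBCZ11} of \cite{BBCZ07}, from which we take the use of the double cover, and in Park and Shin \cite{PS14}. Their iteration bounds grow with the graph.

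For random weights, Brunsch, Cornelissen, Manthey and R\"oglin \cite{BCMR13} bounded the probability that BP needs more than $t$ iterations by $O(n|E|\phi/t)$, and gave examples where it is $\Omega(n\phi/t)$. Salez and Shah \cite{SS09} proved that a bounded number of iterations is asymptotically optimal for the random assignment problem. Related correlation decay results hold on locally tree-like graphs, and for exponential weights in maximum degree three \cite{GNS06,LS25,KL26}. We know of no earlier size-independent guarantee for min-sum BP on general bipartite graphs.

\paragraph{Technical Contribution.}
\begin{enumerate}
\item \emph{A one-step inequality} for the messages replaces the computation tree. Applied to the optimum it gives the upper bound. Applied to a competing matching of the double cover it gives the matching lower bound.

\item \emph{A taxed version of BP} is the key to Theorem~\ref{thm:rate}. On a graph with cycles a message may depend on the same weight many times, so the usual independence arguments fail. We show that after $O(1/\delta)$ steps BP has overtaken a fixed point of an auction in which every bid is reduced by $\delta$. The tax resembles the increment of \cite{Ber88}, but it has the opposite sign and is used only in the analysis. At the fixed point, the set of unresolved edges and the \emph{other} weights determine the weight of each unresolved edge to within $\delta$. This restores independence.

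\item \emph{Slow instances} are built from two dense random blocks and one vertex that is indifferent between them.
\end{enumerate}
We also need two estimates on the distribution of $\gamma$, Lemmas~\ref{lem:iso} and~\ref{lem:block}. Their proofs adapt the shifting argument of Ta-Shma \cite{TaS15} for the isolation lemma. The smoothed behavior of $\gamma$ for $0/1$ polytopes, including the assignment polytope, was recently studied by Friedlander \cite{Fri26}, and we claim no priority for these two estimates.

\paragraph{Organization of the Paper.}
Section~\ref{sec:def} fixes notation, and Section~\ref{sec:main} states the algorithms and the results. Section~\ref{sec:sync} treats perfect $\bb$-matchings. Section~\ref{sec:nonperfect} treats non-perfect ones and contains the proof of the optimal rate. The lower bounds for random weights are in Section~\ref{sec:lower}.

\section{Definitions and Problem Statement}\label{sec:def}

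Let $G=(V,E)$ be a simple graph with $n$ vertices, real weights $w_{ij}$, and integer capacities $1\le b_i\le \deg(i)$. We write $N(i)$ for the neighborhood of $i$. A set $M$ of edges is a \emph{$\bb$-matching} if $\deg_M(i)\le b_i$ for all $i$. A vertex is \emph{saturated} if equality holds there, and $M$ is \emph{perfect} if all vertices are saturated. The goal is to minimize the total weight $W_M$.

\paragraph{Linear Programming Relaxation.}
The relaxations of the perfect and the non-perfect problem are
\begin{align}
&\min\Big\{w\cdot x:\ x\in[0,1]^E,\ \textstyle\sum_{j\in N(i)}x_{ij}=b_i\ \text{ for all } i\Big\},\label{eq:lp1}\\
&\min\Big\{w\cdot x:\ x\in[0,1]^E,\ \textstyle\sum_{j\in N(i)}x_{ij}\le b_i\ \text{ for all } i\Big\}.\label{eq:lp2}
\end{align}
As in \cite{BBCZ07}, we assume feasibility and $\deg(i)>b_i$ in \eqref{eq:lp1}, and $w\le0$ in \eqref{eq:lp2}. The value of \eqref{eq:lp2} is denoted by $\OPT$. Both polytopes have half-integral vertices, and integral ones if $G$ is bipartite \cite{Sch03}. We call an LP \emph{tight} if it has no fractional solution, meaning that all its optima are integral. It then has a single optimum $x^*$, the indicator of a $\bb$-matching $M^*$.

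\paragraph{Complementary Slackness Conditions.}
For $y\in\RR^V$ put $r_{ij}=w_{ij}-y_i-y_j$. A feasible $x$ is optimal for \eqref{eq:lp1} if and only if some $y$ satisfies
\[
r_{ij}\le0\ \text{ whenever } x_{ij}>0,\qquad r_{ij}\ge0\ \text{ whenever } x_{ij}<1 .
\]
For \eqref{eq:lp2} one requires in addition that $y\le0$, with $y_i=0$ at unsaturated vertices. Such a $y$ is an \emph{optimal dual solution}, and it satisfies these conditions with every optimal $x$. Given an optimal dual solution $y^*$, let $L=\|y^*\|_\infty$ and let $\epsilon$ be the smallest nonzero $|r_{ij}|$, if there is one.

\paragraph{Stability Radius.}
For a tight LP define
\[
\gamma=\inf_{x\ne x^*\text{ feasible}}\frac{w\cdot(x-x^*)}{\|x-x^*\|_1}\in(0,\infty].
\]
Call an optimal dual solution $y$ a \emph{$\delta$-certificate} if $r_{ij}\le-\delta$ on $M^*$ and $r_{ij}\ge\delta$ off $M^*$. The inequality $\delta\le\gamma$ says that $x^*$ stays optimal when the weights are raised by $\delta$ on $M^*$ and lowered by $\delta$ elsewhere. By complementary slackness, for $0<\delta<\infty$ a $\delta$-certificate exists if and only if $\delta\le\gamma$.

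\paragraph{Random Weights.}
Weights are \emph{$\phi$-smooth} if they are independent and each has a density bounded by $\phi$. They need not be identically distributed.

\section{Algorithms and Main Results}\label{sec:main}

We study the two synchronous algorithms of \cite{BBCZ07}, for \eqref{eq:lp1} and \eqref{eq:lp2} respectively.

\medskip\hrule\smallskip
\noindent{\bf Algorithm Sync-BP.}
\begin{itemize}
\item[(1)] Start from $m_{i\to j}(0)=w_{ij}$.
\item[(2)] For $t\ge1$ set $m_{i\to j}(t)=w_{ij}-b_i^{th}\text{-min}_{\ell\in N(i)\setminus\{j\}}\big[m_{\ell\to i}(t-1)\big]$.
\item[(3)] At time $t$, vertex $i$ \emph{selects} the edges that carry its $b_i$ smallest incoming messages. The set of all selected edges is $M(t)$.
\end{itemize}
\noindent{\bf Algorithm Sync-BP(2).} Proceed as above, but let each vertex $i$ also receive $b_i+1$ \emph{dummy} messages equal to $0$, in steps (2) and (3). A selected dummy contributes no edge. Among equal messages, step (3) ranks first the edges that the other endpoint selected at time $t-1$, then the dummies, then the remaining edges.
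\smallskip\hrule\medskip

\noindent{\bf Note 1.} The messages are exactly those of \cite{BBCZ07}. There, Sync-BP(2) selects every edge with a negative message; the center of a star shows that the limit of $b_i$ edges is needed. The tie rule is used only for Theorem~\ref{thm:rate} and its corollary.

\medskip
For a tight LP, let $\tau$ be the first time from which on every vertex selects exactly its edges in $M^*$.

\begin{theorem}\label{thm:exact}
Let $G$ be any graph for which \eqref{eq:lp1} is tight, and run Sync-BP.
\begin{itemize}
\item[(a)] For every optimal dual solution, $\tau\le L/\gamma+n$. Moreover $\gamma\ge\epsilon/(2n)$.
\item[(b)] Let $\gamma<\infty$, let $y$ be a $\gamma$-certificate, and let $K>0$. Every initialization with $|m_{i\to j}(0)-y_j|\le K$ on all directed edges gives $M(t)=M^*$ for all $t>K/\gamma$. Some such initialization gives $M(t)\ne M^*$ for all $t<K/\gamma$.
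\end{itemize}
\end{theorem}

The term $L/\gamma$ never exceeds $2nL/\epsilon$. It is smaller by a factor of at least $2n$ when no $r_{ij}$ vanishes.\footnote{An additive term of order $n$ is needed, in the bound of \cite{BBCZ07} as well. On an even cycle with one edge of weight $1$ and all others of weight $0$ we may take $L=0$, yet the vertices opposite the heavy edge see a tie for about $n/2$ iterations.} Below, $c>0$ denotes an absolute constant, and all lower bounds have $b_i=1$ for all $i$.

\begin{theorem}\label{thm:smooth}
Let $G$ be any graph with $\phi$-smooth weights.
\begin{itemize}
\item[(a)] For Sync-BP, any choice of optimal dual solution, and $s>0$,
\[
\PP\big(\text{\eqref{eq:lp1} is tight and }\tau>n+sL\big)\le 2|E|\phi/s .
\]
For perfect matchings in $K_{N,N}$ with weights in $[0,1]$, this gives $\PP(\tau>2N+s)\le2N^2\phi/s$. Conversely, for $\phi\ge100$, $d\ge32$ and $N=4d+1$, there are such weights with $\PP(\tau>8d^2\phi)\ge c$.
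\item[(b)] For Sync-BP(2) with weights in $[-1,0]$ and all integers $t\ge1$,
\[
\PP\big(\text{\eqref{eq:lp2} is tight and }\tau>t\big)\le 2|E|\phi/t .
\]
Conversely, for $\phi\ge100$ and $d\ge32$ there is an instance with $n=2d+4$ and $|E|=d^2+5$ on which this probability is at least $c\min(1,|E|\phi/t)$ for all $t$.
\end{itemize}
\end{theorem}

So exact convergence can take of the order of $|E|\phi$ iterations. On bipartite graphs, however, nearly all of the work is done much earlier.

\begin{theorem}\label{thm:rate}
Let $G$ be a bipartite graph with sides $I,J$, arbitrary capacities, and $\phi$-smooth weights in $[-1,0]$. Let $H(t)$ be the set of edges selected by the vertices of $J$ at time $t$ of Sync-BP(2). Then $H(t)$ is a $\bb$-matching for every odd $t$. For every integer $T\ge1$ there is an integer random variable $X\ge0$ such that
\[
W_{H(t)}-\OPT\le X\quad\text{for all odd }t>2T,\qquad \EE\exp(X)\le\exp(3|E|\phi/T).
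\]
In particular, for these $t$,
\[
\EE\big[W_{H(t)}-\OPT\big]\le\EE X\le\frac{3|E|\phi}{T}.
\]
Conversely, for every $\phi\ge100$ and every odd $t$ there are arbitrarily large instances with $\EE[W_{H(t)}-\OPT]\ge c|E|\min(1,\phi/t)$.
\end{theorem}

Appendix~\ref{sec:counter} shows that there is no such bound for BP run directly on a non-bipartite graph, even if the LP is tight. We therefore pass to the \emph{double cover}. It has two vertices $i^-,i^+$ of capacity $b_i$ for each $i\in V$, and two copies $\{i^-,j^+\}$, $\{j^-,i^+\}$ of each edge. Fix $0<\sigma\le1$ and give each copy the weight $(1-\sigma)w_{ij}-\sigma\xi$, with its own independent $\xi$ uniform on $[0,1]$. Run Sync-BP(2) on this graph, and let $x_{ij}(t)$ be half the number of copies of $\{i,j\}$ in $H(t)$.

\begin{corollary}\label{cor:lp}
Let $G$ be any graph, let $w\in[-1,0]^E$ be arbitrary, and put $B=\sum_ib_i$. For odd $t>2T$ the vector $x(t)$ is feasible for \eqref{eq:lp2}, and
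\[
\EE[w\cdot x(t)]-\OPT\le\sigma B+\frac{3|E|}{\sigma T}.
\]
For $\sigma=T^{-1/2}$ this is at most $5|E|/\sqrt T$. If all weights are multiples of $1/W$ for an integer $W\ge1$, and $\sigma=1/(4BW)$, then $x(t)$ is exactly optimal with probability at least $1-24BW|E|/T$.
\end{corollary}

The corollary also applies to \eqref{eq:lp1}, after shifting and rescaling the weights. Subtract $2\Lambda\ge\max w_{ij}$ from each weight, where $\Lambda>L$. Then $y^*-\Lambda$ is a strictly negative optimal dual solution of \eqref{eq:lp2}, so the two LPs have the same optima.

\medskip
\noindent{\bf Note 2.} Theorem~\ref{thm:rate} controls the weight of $H(t)$, and we do not prove a size-independent bound on the fraction of edges where it differs from $M^*$. On $K_{N,N}$, Theorem~\ref{thm:smooth} determines the order of $\tau$ at constant probability, but not its far tail.

\section{Analysis of the Synchronous BP}\label{sec:sync}

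In this section we prove Theorem~\ref{thm:exact} and the upper bounds in Theorem~\ref{thm:smooth}(a). We first show that the messages drift at a speed given by the slack of a dual solution. We then identify the best possible slack as a minimum cycle mean.

\subsection{Drift of the Messages}

Call a set $Z$ of directed edges \emph{regular} if every vertex $i$ has in-degree and out-degree $b_i$ in $Z$. An example is the set $Z^*$ of both orientations of all edges of $M^*$. Let $Z_t$ be $Z$ for even $t$, and $Z$ with all edges reversed for odd $t$. Given $y$, we say that the \emph{error at time $t$ is at most $D$} if
\begin{equation}\label{eq:error}
m_{i\to j}(t)\le y_j+D\ \text{ for }(i\to j)\in Z_t,\qquad m_{i\to j}(t)\ge y_j-D\ \text{ for }(i\to j)\notin Z_t.
\end{equation}
If this holds with $D<0$, then each vertex selects exactly its incoming edges in $Z_t$.

\begin{lemma}\label{lem:drift}
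Let $Z$ be regular and let $\delta$ be a real number of either sign. Suppose that $r_{ij}\le-\delta$ for $(i\to j)\in Z$ and $r_{ij}\ge\delta$ for $(i\to j)\notin Z$. If the error at time $t$ is at most $D$, then the error at time $t+1$ is at most $D-\delta$.
\end{lemma}

\begin{proof}
Since $r_{ij}=r_{ji}$, the hypothesis holds for every $Z_t$. If $(i\to j)\in Z_{t+1}$, then $(j\to i)\in Z_t$, so only $b_i-1$ of the edges $(\ell\to i)$ with $\ell\ne j$ lie in $Z_t$. The $b_i^{th}$ minimum in the update is therefore at least $y_i-D$, and $m_{i\to j}(t+1)-y_j\le r_{ij}+D\le D-\delta$. Otherwise $b_i$ of these edges lie in $Z_t$. The $b_i^{th}$ minimum is then at most $y_i+D$, and $m_{i\to j}(t+1)-y_j\ge r_{ij}-D\ge\delta-D$.
\end{proof}

\subsection{The Stability Radius as a Cycle Mean}

Let \eqref{eq:lp1} be tight. Define a digraph $\mathcal R$ on the $2n$ nodes $i^-,i^+$, with one arc for each directed edge $(i\to j)$ of $G$. The arc goes from $i^-$ to $j^+$ if $\{i,j\}\notin M^*$, and from $j^+$ to $i^-$ if $\{i,j\}\in M^*$. We identify a cycle $\Gamma$ of $\mathcal R$ with the corresponding set of directed edges. At each of its nodes $\Gamma$ uses one edge in $Z^*$ and one outside, so the symmetric difference $Z^*\triangle\Gamma$ is regular.

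\begin{lemma}\label{lem:mean}
Let $y^*$ be an optimal dual solution, and give the arcs of $\mathcal R$ the lengths $|r_{ij}|$. Then $\gamma$ is the minimum mean length of a cycle of $\mathcal R$, or $\infty$ if there is no cycle. For every finite $0<\delta\le\gamma$ there is a $\delta$-certificate $y$ with $\|y-y^*\|_\infty<n\delta$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimum cycle mean. Given a cycle $\Gamma$, let $x_{ij}$ be half the number of orientations of $\{i,j\}$ in $Z^*\triangle\Gamma$. Then $x$ is feasible, $\|x-x^*\|_1=|\Gamma|/2$, and
\[
w\cdot(x-x^*)=r\cdot(x-x^*)=\tfrac12\sum_{(i\to j)\in\Gamma}|r_{ij}| .
\]
Hence $\gamma\le\lambda$.

Now let $0<\delta\le\lambda$ be finite. With the lengths $|r_{ij}|-\delta$ there is no negative cycle. Let $\pi(u)$ be the least length of a walk, possibly empty, that ends at $u$. Then $-2n\delta<\pi(u)\le0$, so $h_i=(\pi(i^+)-\pi(i^-))/2$ satisfies $|h_i|<n\delta$. Along any arc, $\pi$ increases by at most the length of the arc. Averaging this over the two arcs of an edge gives $h_i+h_j\le r_{ij}-\delta$ off $M^*$, and $-h_i-h_j\le-r_{ij}-\delta$ on $M^*$. Thus $y^*+h$ is a $\delta$-certificate. This also shows $\gamma\ge\lambda$.
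\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

For (a), take a finite $0<\delta\le\gamma$, the certificate $y$ of Lemma~\ref{lem:mean}, and $Z=Z^*$. Since $m_{i\to j}(0)-y_j=r_{ij}+y_i$, the initial error is at most $\|y\|_\infty-\delta$. By Lemma~\ref{lem:drift} the error at time $t$ is at most $\|y\|_\infty-(t+1)\delta$. This is negative once $t+1\ge L/\delta+n$, so $\tau\le L/\delta+n$. Now let $\delta$ tend to $\gamma$. Finally, every cycle of $\mathcal R$ has positive length, hence length at least $\epsilon$, and it has at most $2n$ arcs. Therefore $\gamma\ge\epsilon/(2n)$.

The first claim of (b) is Lemma~\ref{lem:drift} with $Z=Z^*$, $\delta=\gamma$ and initial error $K$. For the second, apply Lemma~\ref{lem:mean} with the $\gamma$-certificate $y$ in place of $y^*$. All arcs have length at least $\gamma$, so $|r_{ij}|=\gamma$ on every arc of a cycle $\Gamma$ of minimum mean. The regular set $Z=Z^*\triangle\Gamma$ therefore satisfies the hypothesis of Lemma~\ref{lem:drift} with $\delta=-\gamma$. Start from $m_{i\to j}(0)=y_j-K$ on $Z$ and $m_{i\to j}(0)=y_j+K$ off $Z$. The error with respect to $Z$ at time $t$ is then at most $-K+t\gamma$. For $t<K/\gamma$ the vertices select $Z_t$, which contains an edge outside $M^*$. \qed

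\medskip
\noindent{\bf Note 3.} The coefficient of $L/\gamma$ in (a) is also optimal. On the cycle $1234$ take $M^*=\{12,34\}$ and $y=(L,0,-L,0)$, with $r_{ij}=-\gamma$ on $M^*$ and $r_{ij}=\gamma$ elsewhere. The two initial messages into vertex $2$ satisfy \eqref{eq:error} with equality for $D=L-\gamma$. They travel in opposite directions, lose exactly $\gamma$ of error per step, and meet at every even time. Hence $\tau\ge L/\gamma-2$.

\subsection{Random Weights}

\begin{lemma}\label{lem:iso}
For either LP with $\phi$-smooth weights, $\PP(\text{the LP is tight and }\gamma<\delta)\le2|E|\phi\delta$.
\end{lemma}

\begin{proof}
We may assume $a=\phi\delta<1/2$. Write $w_e=Q_e(u_e)$, where $u$ is uniform on $(0,1)^E$ and $Q_e$ is the quantile function of $w_e$. The density bound gives $Q_e(u_e+a)\ge Q_e(u_e)+\delta$. For an integral feasible $x$, let $\Omega_x$ be the set of $u$ for which $x$ is the only optimum of the LP. These sets are disjoint, and their union is the event of tightness.

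Take $u\in\Omega_x\cap(a,1-a)^E$. Subtract $a$ from $u_e$ where $x_e=1$, and add $a$ where $x_e=0$. For every feasible $x'$, this raises $w\cdot(x'-x)$ by at least $\delta\|x'-x\|_1$. So the new point lies in $\Omega_x$ and has $\gamma\ge\delta$. Translations preserve volume. Summing over $x$, we get $\PP(\text{tight and }\gamma\ge\delta)\ge\PP(\text{tight})-2|E|a$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:smooth}(a)]
By Theorem~\ref{thm:exact}(a), $\tau>n+sL$ implies $\gamma<1/s$, and Lemma~\ref{lem:iso} applies. On $K_{N,N}$ the LP is almost surely tight, so it remains to find a dual solution with $L\le1$. The constraints $x\le1$ are redundant, so there is one with $r\ge0$ everywhere and $r=0$ on $M^*$. If $i,i'$ are on the same side and $j$ is the partner of $i'$, then $y_i-y_{i'}\le w_{ij}-w_{i'j}\le1$. Shift the two sides in opposite directions until one side lies in $[0,1]$. The other then lies in $[-1,1]$.
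\end{proof}

\section{Extension to Possibly Non-Perfect $\bb$-Matchings}\label{sec:nonperfect}

In this section the algorithm is Sync-BP(2) and the weights lie in $[-1,0]$. After a short treatment of exact convergence, we prove the upper bound of Theorem~\ref{thm:rate} in three steps. First, BP is an ascending auction, and its error is at most the number of rejected proposals. Second, after $T$ rounds this number is at most the corresponding number at a fixed point of the auction with tax $1/T$. Third, each rejected proposal at the fixed point requires a separate coincidence of probability at most $\phi/T$.

\subsection{Exact Convergence}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:smooth}(b)]
By Lemma~\ref{lem:iso} it suffices to show $\tau\le1/\gamma$, a bound of the type proved in \cite{SMW11,EH13}. Let $y$ be a $\delta$-certificate. If $y_i<0$, then $i$ lies on an edge $\{i,j\}\in M^*$, and $y_i\ge w_{ij}-y_j\ge-1$. So \eqref{eq:error} holds at time $0$ for $Z=Z^*$ and $D=1-\delta$.

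For $D\ge0$ the proof of Lemma~\ref{lem:drift} remains valid. In its first case, at most $b_i-1$ other edges lie in $M^*$, and the dummies are at least $y_i-D$. In its second case, either $i$ is saturated, or $y_i=0$ and the dummies supply $b_i$ messages that are at most $y_i+D$. The error at time $t$ is therefore at most $\max(1-(t+1)\delta,-\delta)$, which is negative for $t\ge\lfloor1/\delta\rfloor$.

At such times the edges of $M^*$ at $j$ carry messages below $y_j\le0$, and the other edges carry messages above $y_j$. As $y_j=0$ when $j$ is unsaturated, $j$ selects exactly its edges in $M^*$. Let $\delta$ tend to $\gamma$.
\end{proof}

\subsection{Sync-BP(2) as an Auction}

From now on $G$ is bipartite, an edge $e$ has endpoints $i\in I$ and $j\in J$, and $v=-w\in[0,1]^E$.

Given $z\in\RR^E$ and a vertex $u$, list in decreasing order the numbers $z_e$ for $e\ni u$, together with $b_u+1$ dummy zeros. Let $\alpha_u(z)\ge\beta_u(z)\ge0$ be the entries in positions $b_u$ and $b_u+1$. The vertex \emph{selects} the edges in the first $b_u$ positions. If $\alpha_u(z)>0$, it selects exactly $b_u$ edges. Let $\Theta_I(z)_e$ be the entry in position $b_i$ of the list of $i$ after $e$ is deleted from it. However ties are resolved,
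\begin{equation}\label{eq:select}
\begin{aligned}
&z_e\ge\alpha_i(z)\ \text{ and }\ \Theta_I(z)_e=\beta_i(z)&&\text{if $i$ selects $e$},\\
&z_e\le\beta_i(z)\ \text{ and }\ \Theta_I(z)_e=\alpha_i(z)&&\text{otherwise.}
\end{aligned}
\end{equation}
Define $\Theta_J$ in the same way, using the endpoint $j$. Both maps are continuous and nondecreasing, and $\Theta(z+h)\le\Theta(z)+h$ for every constant $h\ge0$.

Write $-m_{j\to i}(2s)=v_e-p_e(s)$ and $-m_{i\to j}(2s+1)=v_e-q_e(s)$. We think of $p$ as \emph{prices} and of $v-q$ as \emph{bids}. The BP equations become
\[
p(0)=0,\qquad q(s)=\Theta_I(v-p(s)),\qquad p(s+1)=\Theta_J(v-q(s)).
\]
Thus $p(s+1)=\Phi(p(s))$, where $\Phi(p)=\Theta_J(v-\Theta_I(v-p))$. The map $\Phi$ is nondecreasing, takes values in $[0,1]^E$, and satisfies
\begin{equation}\label{eq:shift}
\Phi(p-h)\ge\Phi(p)-h\qquad\text{for constants }h\ge0 .
\end{equation}
Since $p(1)\ge p(0)$, prices and bids are nondecreasing in $s$. Let $P_s$ be the set of edges selected by $I$ at time $2s$, the \emph{proposals}. Let $A_s=H(2s+1)$ be the set of \emph{accepted} edges.

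\begin{lemma}\label{lem:auction}
For all weights and all $s\ge0$ we have $A_s\subseteq P_s$. Hence $A_s$ is a $\bb$-matching. Moreover $W_{A_s}-\OPT\le|P_s|-|A_s|$.
\end{lemma}

\begin{proof}
We prove $A_s\subseteq P_s\cap P_{s+1}$ by induction on $s$.

Let $e\notin P_s$. By \eqref{eq:select} at $i$, its bid satisfies $v_e-q_e(s)\le p_e(s)$. If $s=0$, the dummies of $j$ precede $e$. If $s\ge1$, then $e\notin A_{s-1}$ by induction, so $p_e(s)=\alpha_j(v-q(s-1))$. The first $b_j$ entries in the previous list of $j$ were at least $p_e(s)$ and have not decreased. They are dummies or edges of $A_{s-1}\subseteq P_s$, so by the tie rule they all precede $e$. In both cases $e\notin A_s$.

Next let $e\in A_s$ and $\beta=\beta_i(v-p(s))$. We have just shown that $e\in P_s$, so $q_e(s)=\beta$. By \eqref{eq:select} at $j$, $v_e-p_e(s+1)\ge\beta\ge0$. Any edge $f\notin P_s$ at $i$ has $v_f-p_f(s+1)\le v_f-p_f(s)\le\beta$ and is not in $A_s$. By the tie rule, $e$ precedes all these edges and all dummies at time $2s+2$. At most $b_i-1$ other edges remain, so $e\in P_{s+1}$.

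For the last claim put $y_i=\beta_i(v-p(s))$ on $I$, $y_j=\alpha_j(v-q(s))$ on $J$, and $\rho_e=v_e-y_i-y_j$. The bid on $e\in P_s$ is $v_e-y_i$. Hence $\rho\ge0$ on $A_s$ and $\rho\le0$ on $P_s\setminus A_s$. For $e\notin P_s$ we have $v_e-y_i\le p_e(s)\le p_e(s+1)=y_j$, so $\rho_e\le0$. Every $x$ that is feasible for \eqref{eq:lp2} therefore satisfies
\[
v\cdot x\le\sum_{e\in A_s}\rho_e+\sum_{u\in V}b_uy_u=\sum_{e\in A_s}v_e+\sum_{u\in V}y_u\big(b_u-\deg_{A_s}(u)\big).
\]
Here $0\le y\le1$. Also $y_j>0$ implies $\deg_{A_s}(j)=b_j$, and $y_i>0$ implies $\deg_{P_s}(i)=b_i$. So the last sum is at most $|P_s|-|A_s|$.
\end{proof}

\subsection{The Taxed Auction}

Let $\delta=1/T$ and reduce every bid by $\delta$. This gives the map
\[
\Phi_\delta(p)=\Theta_J\big(v-\delta-\Theta_I(v-p)\big)=\max(\Phi(p)-\delta,0).
\]
Its iterates from $0$ increase to a fixed point $\bar p\in[0,1]^E$. Put $\bar q=\Theta_I(v-\bar p)$. Let $P$ be the set of edges selected by $I$ for the vector $v-\bar p$, and let $A$ be the set selected by $J$ for the vector $v-\delta-\bar q$. Here ties are resolved by a fixed order, with edges before dummies.

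By \eqref{eq:select}, the number $v_e-\bar p_e-\bar q_e$ is at least $\delta$ on $A$ and at most $0$ off $P$. Hence $A\subseteq P$. We call $P\setminus A$ the \emph{defect set} of $v$.

\begin{lemma}\label{lem:compare}
For all $s\ge T$ we have $|P_s|-|A_s|\le|P\setminus A|$.
\end{lemma}

\begin{proof}
We claim that $p(s)\ge\bar p-(1-s\delta)$ for $0\le s\le T$. This holds for $s=0$. Suppose that it holds for some $s<T$. Where $\bar p_e=0$, the claim for $s+1$ is trivial. Where $\bar p_e>0$ we have $\Phi(\bar p)_e=\bar p_e+\delta$, and monotonicity and \eqref{eq:shift} give $p_e(s+1)\ge\bar p_e+\delta-(1-s\delta)$. This proves the claim. It follows that $p(s)\ge\bar p$ and $q(s)\le\bar q$ for all $s\ge T$.

Every $e\in P_s$ now has $v_e-\bar p_e\ge v_e-p_e(s)\ge0$. Such edges precede the dummies in the lists that define $P$, so $\deg_P(i)\ge\deg_{P_s}(i)$ for all $i\in I$. Similarly, every $e\in A$ has $v_e-q_e(s)\ge v_e-\bar q_e\ge\delta>0$, so $\deg_{A_s}(j)\ge\deg_A(j)$ for all $j\in J$. Thus $|P_s|\le|P|$ and $|A_s|\ge|A|$.
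\end{proof}

\subsection{Main Technical Lemma}

\begin{lemma}\label{lem:main}
For $\phi$-smooth weights and every $F\subseteq E$, the probability that the defect set equals $F$ is at most $(\phi\delta)^{|F|}$.
\end{lemma}

\begin{proof}
Condition on the values $v_e$ for $e\notin F$. Almost surely they have two properties. First, distinct subsets of $E\setminus F$ have distinct total values. Second, for every $\ell$, no cycle of length $2\ell$ in $E\setminus F$ has alternating sum of values equal to $\ell\delta$.

Consider any values on $F$ for which the defect set is $F$. Put
\[
y_i=\beta_i(v-\bar p),\qquad y_j=\alpha_j(v-\delta-\bar q),\qquad \rho_e=v_e-y_i-y_j .
\]
By \eqref{eq:select}, $\bar q_e=y_i$ for $e\in P$, and $\bar p_e=y_j$ for $e\notin A$. The inequalities in \eqref{eq:select} then give
\begin{equation}\label{eq:rho}
\rho_e\ge\delta\ \text{ on }A,\qquad 0\le\rho_e\le\delta\ \text{ on }F,\qquad \rho_e\le0\ \text{ off }P .
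\end{equation}
We will show that $y$ is the same for all such values on $F$. By \eqref{eq:rho}, each $v_e$ with $e\in F$ is then confined to a fixed interval $[y_i+y_j,\,y_i+y_j+\delta]$, and the lemma follows from independence.

\emph{Step I) The set $A$ is determined.}
Let $b_i'=b_i-\deg_F(i)$ on $I$ and $b_j'=b_j$ on $J$. Since $A\cup F=P$, the set $A$ is a $\bb'$-matching of $(V,E\setminus F)$. It saturates every vertex with $y_u>0$. Together with $y\ge0$ and \eqref{eq:rho}, this is complementary slackness, with signs reversed. So $A$ is a $\bb'$-matching of maximum value in $E\setminus F$. By the first property there is only one. Hence $A$ and $P=A\cup F$ do not depend on the values on $F$.

\emph{Step II) The vector $y$ is determined.}
Call $i\in I$ a \emph{root} if $y_i=0$. Call $j\in J$ a root if $\deg_A(j)<b_j$, in which case $y_j=0$. If $i$ is not a root, position $b_i+1$ of its list holds an edge $e\notin P$, and $\rho_e=0$. If $j$ is not a root, position $b_j$ of its list holds an edge $e\in A$, and $\rho_e=\delta$. Let each non-root point to the other endpoint of this edge. A cycle of pointers would alternate between $A$ and $E\setminus P$. If its length were $2\ell$, its alternating sum would be $\ell\delta$, which the second property excludes. So the pointers lead from every vertex to a root.

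Let $y'$ arise from other values on $F$ with defect set $F$. Put $\Delta_i=y_i-y_i'$ on $I$ and $\Delta_j=y_j'-y_j$ on $J$. If $i$ points to $j$ along $e$, then
\[
y_i+y_j=v_e\le y_i'+y_j',\qquad\text{so }\Delta_i\le\Delta_j .
\]
If $j$ points to $i$ along $e$, then
\[
y_i+y_j=v_e-\delta\ge y_i'+y_j',\qquad\text{so }\Delta_j\le\Delta_i .
\]
At a root in $I$ we have $\Delta_i=-y_i'\le0$. At a root in $J$ we have $y_j=y_j'=0$, by Step I. Hence $\Delta\le0$ everywhere. Exchanging $y$ and $y'$ gives $y=y'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:lp}}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rate}]
Let $X$ be the size of the defect set. By Lemmas~\ref{lem:auction} and~\ref{lem:compare}, $H(t)$ is a $\bb$-matching for odd $t$, and $W_{H(t)}-\OPT\le X$ for odd $t>2T$. By Lemma~\ref{lem:main},
\[
\EE\exp(X)\le\sum_{F\subseteq E}(3\phi\delta)^{|F|}=(1+3\phi\delta)^{|E|}\le\exp(3|E|\phi/T).
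\]
Jensen's inequality gives the bound on $\EE X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
The double cover has $2|E|$ edges, with $(1/\sigma)$-smooth weights in $[-1,0]$. So Theorem~\ref{thm:rate} applies with $\EE X\le6|E|/(\sigma T)$, and $x(t)$ is feasible. An optimum of \eqref{eq:lp2} lifts to a fractional $\bb$-matching of the cover with unperturbed weight $2\,\OPT$. Every fractional $\bb$-matching of the cover has total mass at most $B$, so the perturbation changes its weight by at most $\sigma B$. Therefore
\[
2\,w\cdot x(t)\le2\,\OPT+2\sigma B+X .
\]
This gives the first bound, and the second follows from $B\le2|E|$. In the last case, $w\cdot x(t)$ and $\OPT$ are multiples of $1/(2W)$, while $\sigma B=1/(4W)$. So they are equal unless $X\ge1$, which has probability at most $\EE X$.
\end{proof}

\section{Lower Bounds for Random Weights}\label{sec:lower}

It remains to prove the converse statements in Theorems~\ref{thm:smooth} and~\ref{thm:rate}. Throughout this section $b_i=1$ for all $i$, $\phi\ge100$, $d\ge32$, and $\eta_0=1/(16d^2\phi)$. A weight is \emph{near $a$} if it is uniform on $[a,a+1/\phi]$. All weights are independent.

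\subsection{Slow Sets}

Call $U\subseteq V$ \emph{$(\eta,R)$-slow} if there is $z\in\RR^U$ with $\max z-\min z\le R$ and the following property. Every vertex $i$ with a neighbor in $U$ has at least two, and the two smallest of the numbers $w_{ij}-z_j$, $j\in N(i)\cap U$, differ by at most $\eta$.

\begin{lemma}\label{lem:slow}
Let $U$ be $(\eta,R)$-slow, and run either algorithm. If $m_{j\to i}(t_0)\le w_{ij}$ for all $j\in U$ and $i\in N(j)$, then $m_{j\to i}(t_0+2s)\le w_{ij}+R+s\eta$ for these $j,i$ and all $s\ge0$.
\end{lemma}

\begin{proof}
Normalize $\max z=0$. We show by induction that $m_{j\to i}(t)\le w_{ij}-z_j+s\eta$ at time $t=t_0+2s$. This holds for $s=0$. Given $j\in U$ and $i\in N(j)$, there is $\ell\in N(i)\cap U$ with $\ell\ne j$ and $w_{i\ell}-z_\ell\le w_{ij}-z_j+\eta$. Hence
\[
m_{i\to j}(t+1)\ge w_{ij}-m_{\ell\to i}(t)\ge z_j-(s+1)\eta .
\]
So all messages entering $j$ at time $t+1$, dummies included, are at least $z_j-(s+1)\eta$. One more update completes the step.
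\end{proof}

A \emph{block} is a copy of $K_{d,d}$ whose weights are all near the same number. Its \emph{gap} $\eta$ is the least ratio, over the cycles alternating with its optimal perfect matching, of the cost of switching the cycle to the number of matched edges in it. Almost surely $\eta>0$.

\begin{lemma}\label{lem:block}
Let $I,J$ be the sides of a block, in either order. There is $z\in\RR^J$ with $\max z-\min z\le1/\phi$ such that, for each $i\in I$, the smallest of the numbers $w_{ij}-z_j$ is attained at the partner of $i$, and the second smallest is larger by $\eta$. Moreover,
\[
\PP(\eta\le a)\ge d^2\phi a/16\qquad\text{for }0<a\le\eta_0 .
\]
\end{lemma}

\begin{proof}
The first part is the standard construction of a min-plus eigenvector. Number both sides so that partners have the same index. For $i\ne j$, give the arc $(i,j)$ the length $c_{ij}=w_{ij}-w_{ii}-\eta$. No cycle is negative, and some index $k$ lies on a cycle of length $0$. Let $\pi_i$ be the least length of a nonempty walk from $i$ to $k$. Then $\pi_k=0$ and $\pi_i=\min_{j\ne i}(c_{ij}+\pi_j)$. In particular $\pi_i-\pi_j\le1/\phi$, and $z=-\pi$ is as required.

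For the second part, rescale so that the weights are uniform on $[0,1]$ and $a\le1/(16d^2)$. Suppose that $\eta>a$ and all matched weights are at most $1-a$. Adding $a$ to the matched weights keeps the same matching uniquely optimal. This map is therefore injective and preserves volume, and in its image all matched weights are at least $a$. Consequently
\begin{equation}\label{eq:inject}
\PP(\eta\le a)\ge\PP(\text{some matched weight}<a)-\PP(\text{some matched weight}>1-a).
\end{equation}

Let $g(x)$ be the probability that a given edge is matched, given that its weight is $x$. Then $g$ is nonincreasing, and $\int_0^1g=1/d$ by symmetry. So the last term of \eqref{eq:inject} is at most $d^2\int_{1-a}^1g\le da$. Karp \cite{Kar87} proved that the expected cost of an optimal assignment with independent uniform $[0,1]$ costs is at most $2$. Thus $\int_0^1xg(x)\,dx\le2/d^2$, and Markov's inequality gives $\int_0^{4/d}g\ge1/(2d)$. By monotonicity, $\int_0^ag\ge a/8$. Applying Bonferroni's inequality to the first term on the right of \eqref{eq:inject}, we obtain
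\[
\PP(\eta\le a)\ge\frac{d^2a}{8}-\frac{d^4a^2}{2}-da\ge d^2a\Big(\frac18-\frac1{32}-\frac1{32}\Big)=\frac{d^2a}{16}.\qedhere
\]
\end{proof}

\subsection{Two Blocks}

A \emph{dumbbell} consists of two blocks, with sides $I_1,J_1$ and $I_2,J_2$, and a vertex $u$ joined to one $j_1\in J_1$ and one $j_2\in J_2$. All its weights are near the same number. It is \emph{stalled} if both gaps are at most $\eta_0$. By Lemma~\ref{lem:block}, this has probability at least $2^{-16}$.

In a stalled dumbbell, $I_1$ and $I_2$ are $(\eta_0,1/\phi)$-slow. The set $J_1\cup J_2$ is $(\eta_0,3/\phi)$-slow: shift the two vectors of Lemma~\ref{lem:block} so that $w_{uj_1}-z_{j_1}=w_{uj_2}-z_{j_2}$. Up to time $8d^2\phi$, the bound of Lemma~\ref{lem:slow} for these sets is at most $w_{ij}+0.28$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:smooth}(a)]
A dumbbell has sides of sizes $2d+1$ and $2d$. Two dumbbells, placed in opposite ways, form a spanning subgraph $G_0$ of $K_{N,N}$. Let the weights be near $0$ on $G_0$ and near $0.99$ elsewhere. With probability at least $2^{-32}$ both dumbbells are stalled. Assume this, and let $t\le8d^2\phi$.

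First run Sync-BP on $G_0$ alone. The weights are nonnegative, so Lemma~\ref{lem:slow} applies with both $t_0=0$ and $t_0=1$. Every vertex has at least two neighbors in blocks, so at time $t$ it receives at least two messages that are at most $0.29$.

Now run Sync-BP on $K_{N,N}$. By induction on $t$, the messages on $G_0$ are the same as before, and all others are at least $0.99-0.29=0.7$. Indeed, every minimum in an update is at most $0.29$, and so it is attained on $G_0$. Hence $M(t)\subseteq G_0$. But $G_0$ has no perfect matching, since its components have odd order. So $\tau>8d^2\phi$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
Let $d=\max(32,\lceil\sqrt{t/\phi}\,\rceil)$. Take any number of disjoint dumbbells with weights near $-1$. In each of them, join $u$ to a new leaf $u'$ by an edge of weight near $-1/2$. The side $J$ consists of all the sets $J_1\cup J_2\cup\{u'\}$.

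In a stalled dumbbell, Lemma~\ref{lem:slow} gives $m_{j_1\to u}(t-1)\le-0.71$. So $m_{u\to u'}(t)>0$ and $\{u,u'\}\notin H(t)$. If $H(t)$ matches $u$ to $j_k$, then some vertex of $I_k$ is unmatched, and we can match $j_k$ to it instead at a cost of at most $0.01$. In either case we can then add $\{u,u'\}$, which lowers the weight by at least $0.49$. So each component contributes at least $0.48\cdot2^{-16}$ to the expected error. It has $2d^2+3=O(\max(1,t/\phi))$ edges.
\end{proof}

\subsection{A Block and a Triangle}\label{subsec:triangle}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:smooth}(b)]
Take a block with sides $I,J$ and a triangle $a_1a_2a_3$, all with weights near $-1$. Join a new vertex $u$ to $a_1$ and to one $j_0\in J$ by edges of weight near $-3/4$. Let $\eta$ and $z\in\RR^J$ be as in Lemma~\ref{lem:block}.

Put $y_j=z_j-z_{j_0}-0.8$ on $J$, and choose $y$ on $I$ so that $r=0$ on the optimal perfect matching of the block. Put $y_u=-0.1$, $y_{a_1}=-0.6$ and $y_{a_2}=y_{a_3}=-0.45$. All entries of $y$ are negative. We have $r\le-0.04$ on $\{u,a_1\}$ and $\{a_2,a_3\}$. These two edges and the matching of the block form a perfect matching, outside of which $r>0$. By complementary slackness it is the only optimum of \eqref{eq:lp2}, so the LP is almost surely tight.

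Extend $z$ to the triangle by letting $z_{a_k}$ be $h$ minus the weight of the side opposite $a_k$. Choose $h$ so that $w_{ua_1}-z_{a_1}=w_{uj_0}-z_{j_0}$. Each of $u,a_1,a_2,a_3$ has exactly two neighbors in $U=J\cup\{a_1,a_2,a_3\}$, and the two values of $w-z$ are equal. So $U$ is $(\eta,4/\phi)$-slow. For even $t'$ with $\eta t'<0.4$, Lemma~\ref{lem:slow} gives
\begin{equation}\label{eq:triangle}
m_{a_2\to a_1}(t')\le-0.95+\eta t'/2<w_{ua_1}\le m_{u\to a_1}(t').
\end{equation}
Thus $a_1$ selects an edge outside $M^*$. If $\eta\le1/(6t)$, this applies to the even one of $t$ and $t+1$, and so $\tau>t$. By Lemma~\ref{lem:block}, this has probability at least $\frac1{16}\min\big(\frac1{16},\frac{d^2\phi}{6t}\big)$.
\end{proof}

\appendix
\section{Counterexample}\label{sec:counter}

We show that BP run directly on a non-bipartite graph has no size-independent rate, even when the LP is almost surely tight. In the graph of Section~\ref{subsec:triangle}, attach $d^2$ copies of the vertex $u$ and its triangle to the same vertex $j_0$. Then $|E|=6d^2$. The dual solution and the slow set extend to all copies, with a separate $h$ for each. Every entry of $z$ is still within $2/\phi$ of $z_{j_0}$.

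With probability at least $1/256$ we have $\eta\le\eta_0$. Then \eqref{eq:triangle} holds in every copy for all even $t'\le|E|\phi$. It also implies $m_{a_1\to u}(t'+1)>0$. So at every time up to $|E|\phi$, each of the $|E|/6$ edges $\{u,a_1\}$ of $M^*$ is missed by one of its endpoints, although all of them have $r\le-0.04$.

\end{document}
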